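# EQUIVARIANT MORSE THEORY WITHOUT INTEGRABILITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niemi and Palo related an equivariant Gauss–Bonnet–Chern integral, a supersymmetric path integral and a weighted Poincaré–Hopf sum, for Hamiltonians that generate a circle action. We extend these relations to every $C^{2n}$ Hamiltonian on a closed symplectic $2n$-manifold. We assume neither an invariant metric nor any nondegeneracy of critical points or periodic orbits. In phase space we bound the defect in their identity by a power of the Lie derivative of the metric, and we remove it by stretching the metric along $dH$. In loop space we define the path integral as a heat supertrace and prove that it localizes, also for time dependent Hamiltonians. For $n\ge2$ the number $2n$ of derivatives and all the error exponents are optimal.

## 1. Introduction

The localization formulas of Duistermaat–Heckman, Berline–Vergne and Atiyah–Bott [1–3] rest on a compact symmetry group. The group supplies an invariant metric, and it forces the fixed points to form nondegenerate submanifolds.

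In this setting Niemi and Palo [4] combined equivariant cohomology with the Mathai–Quillen formalism [5]. For a Morse function $H$ that generates a circle action, their identity reads

$$
\int_M e^{i\phi(H+\omega)}\,e_X(g)=\sum_{dH=0}e^{i\phi H}\operatorname{sign}\det(\partial_{\mu\nu}H).\tag{1}
$$

Here $X$ is the Hamiltonian vector field and $e_X(g)$ is the equivariant Euler form of an invariant metric. By a formal path integral argument they also identified this quantity, at $\phi=-T$, with a sum over the $T$-periodic orbits,

$$
\sum_{\delta S=0}e^{iS}\operatorname{sign}\det(\delta^2S),\tag{2}
$$

where $S$ is the action. They treated nondegenerate critical submanifolds as well.

Later work relaxed the hypotheses in several directions. There are formal path integral arguments for generic Hamiltonians with nondegenerate orbits [6]; see [7] for a review. There are localization formulas for noncompact groups acting algebraically [8]. The heat equation proof of the Lefschetz theorem applies to non-isometric maps whose fixed points form nondegenerate submanifolds [9,10], as does its Mathai–Quillen counterpart [11]. Harvey and Lawson [12] allow degenerate zeros under an integrability condition called atomicity, which a smooth section need not satisfy.

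Here we remove both the symmetry and the nondegeneracy assumptions. The flow may be chaotic, and its periodic orbits may have a Cantor set of actions. For $H\in C^r$, with $r>2n$, we show that (1) holds for *every* metric up to an error

$$O\big(\|\mathcal L_Xg\|_\infty^{(r-2n)/(r-2)}\big).$$

For $H\in C^{2n}$ we show that both the phase space integral and the loop space partition function converge, in their localization limits, to the natural extensions of the sums in (1) and (2). To our knowledge neither limit was known to exist for general smooth Hamiltonians.

Stationary phase is not available in this generality. Instead we use supersymmetry to bound each error term by Jacobian minors of a single map, and we control these minors by a weighted integral inequality.

Section 2 states the results. Sections 3 and 4 prove the inequality and a localization principle. Sections 5 and 6 treat phase space, and sections 7 and 8 treat loop space. Section 9 proves optimality.

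## 2. Partition functions and Poincaré–Hopf sums

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, oriented by $\omega^n$. Fix an integer $r\ge2n$ and put

$$m=r-1,\qquad \kappa=\frac{r-2n}{r-1}=1-\frac{2n-1}{m}.$$

Hamiltonians are of class $C^r$, and $i_X\omega=-dH$. The constants $C,c>0$ may depend on the fixed smooth data, including the metrics and $f,k$ below. They depend on $H$ only through an upper bound for $\|H\|_{C^r}$.

Let $g$ be any smooth metric, with Levi-Civita connection $\nabla$ and curvature $R$. Write $\nabla X=\mu+\sigma$ with $\mu$ skew and $\sigma$ symmetric, so that $\mathcal L_Xg=2\sigma$. We use the graded algebra of forms with values in $\Lambda TM$. In an oriented orthonormal frame, a skew endomorphism $a$ is represented by $\hat a=\frac12\sum e_j\wedge ae_j$. The Berezin integral $\mathsf B$ extracts the coefficient of $e_1\wedge\dots\wedge e_{2n}$. For $f\in C^\infty(\mathbb R)$ set

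$$
e_X(g)=(2\pi)^{-n}\,\mathsf B\,e^{-\hat R-\hat\mu},\qquad G(g,H;f)=\int_Mf(H+\omega)\,e_X(g),
$$

where $f(H+\omega)=\sum_j f^{(j)}(H)\,\omega^j/j!$. For $f(E)=e^{i\phi E}$ this is the integral in (1).

At regular values $E$ let $\chi_H(E)$ be the Euler characteristic of $\{H\le E\}$. With $a<\min H$ and $a'>\max H$, define

$$
P(H;f)=\int f\,d\chi_H:=\chi(M)f(a')-\int_a^{a'}f'(E)\chi_H(E)\,dE.\tag{3}
$$

For a Morse function this is $\sum_{dH=0}f(H)\operatorname{sign}\det(\partial_{\mu\nu}H)$.

**Theorem 1.** *The integral (3) converges absolutely.*

*(a) Let $g_\lambda=g+\lambda^2dH\otimes dH$. Then $G(g_\lambda,H;f)\to P(H;f)$ as $\lambda\to\infty$, and the difference is at most $C\lambda^{-\kappa}$.*

*(b) If $r>2n$, then*

$$|G(g,H;f)-P(H;f)|\le C\,\|\mathcal L_Xg\|_\infty^{(r-2n)/(r-2)}.$$

When $r=2$, the curvature of $g_\lambda$ is understood through the Gauss equation. Identity (1) is the case $\mathcal L_Xg=0$ of (b).

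In loop space we normalize the period to $1$. We allow $H$ to depend on $t\in[0,1]$, with jointly continuous space derivatives up to order $r$. As usual, the definition of $e^{iS}$ requires a Hermitian line bundle $L$ with a connection of the local form $d-i\vartheta$, where $d\vartheta=\omega$.

Let $\varphi_t$ be the flow and $\psi=\varphi_1^{-1}$. Parallel transport along orbits, multiplied by $e^{-i\int H\,dt}$, gives the prequantum lift $\tau_x:L_{\psi x}\to L_x$. For $k\in\mathbb Z$, the operator $\Phi=\tau^k\psi^*$ acts on forms with values in $L^k$.

Take any smooth family of metrics $g_t$, and let $D_t=d_\nabla+d_\nabla^*$ be the corresponding twisted de Rham operators. For $0<h\le1$ define

$$
\partial_tU=-h^2D_t^2\,U,\qquad U(0)=1,\qquad Z_h=\operatorname{Str}\big(\Phi\,U(1)\big).\tag{4}
$$

A constant family gives $\operatorname{Str}(\Phi e^{-h^2D^2})$. For smooth $H$, the family $g_t=\varphi_t^*g$ gives the time-ordered exponential

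$$Z_h=\operatorname{Str}\,\mathrm T\!\exp\Big(-\int_0^1\big([d_\nabla,i_X]+ikH+h^2D^2\big)\,dt\Big).$$

For an invariant metric this is formally the operator version of the path integral in section 8 of [4], with localization parameter proportional to $h^{-2}$. We take (4) as the definition, and we use no functional integrals in the proofs.

At a fixed point of $\varphi_1$ write $\tau=e^{iS}$. The actions form a compact set $\Sigma\subset\mathbb R/2\pi\mathbb Z$, which has measure zero by section 8. Choose $a\notin\Sigma$ and represent the actions in $(a,a+2\pi)$. For $E\notin\Sigma$, the fixed points with $S<E$ form an open and closed subset of the fixed point set. Let $\chi_S(E)$ be its fixed point index, and put

$$
P_k^{\rm loop}(H)=\int e^{ikE}d\chi_S:=\chi(M)e^{ika}-ik\int_a^{a+2\pi}e^{ikE}\chi_S(E)\,dE.\tag{5}
$$

For nondegenerate orbits this is $\sum e^{ikS}\operatorname{sign}\det(1-d\varphi_1)$, the usual meaning of (2).

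**Theorem 2.** *The integral (5) converges absolutely. We have $Z_h\to P_k^{\rm loop}(H)$ as $h\to0$, and the difference is at most $Ch^\kappa$. If $H$ is time independent and $f(E)=e^{-ikE}$, then*

$$
\lim_{h\to0}Z_h=P_k^{\rm loop}(H)=P(H;f)=\lim_{\lambda\to\infty}G(g_\lambda,H;f).\tag{6}
$$

For smooth $H$ the error is therefore $O(h^{1-\epsilon})$ for every $\epsilon>0$. If $g_t=g$ is invariant, then $\Phi$ commutes with $D$, so $Z_h$ is independent of $h$. Theorems 1(b) and 2 then give the exact loop space identity of [4].

**Theorem 3.** *Let $n\ge2$, $k\ne0$ and $f(E)=e^{-ikE}$. None of the exponents in Theorems 1 and 2 can be increased, with constants uniform on bounded subsets of $C^r$. Moreover, there is a time independent $H\in\bigcap_{\alpha<1}C^{2n-1,\alpha}$ for which both $Z_h$ and $G(g_\lambda,H;f)$ are unbounded.*

## 3. A Jacobian inequality

We write $|\Lambda^pDv|$ for the norm of the collection of $p\times p$ minors of $Dv$, with $|\Lambda^0Dv|=1$.

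**Lemma 1.** *For a $C^m$ map $v$ from $M$ to a Euclidean space, and $1\le p\le2n$,*

$$\int_{v\ne0}|\Lambda^pDv|\;|v|^{-p+p/m}\le C\|v\|_{C^m}^{p/m}.$$

For $p=1$ this is the estimate for roots of functions due to Colombini–Jannelli–Spagnolo and Ghisi–Gobbino [13]. The proof below uses Yomdin's method of polynomial approximation on small cubes [14]; see [15] for a multiscale version of that method.

*Proof.* Work in charts and consider one minor. It vanishes almost everywhere on the common zero set of the $p$ components that enter it. Discarding the other components only increases the weight. By Fubini's theorem and homogeneity, we may thus assume that $v:[0,1]^p\to\mathbb R^p$ and $\|v\|_{C^m}=1$.

For a dyadic cube $Q$ of side $\rho$, let

$$E_Q=\{x\in Q:(\rho/2)^m<|v(x)|\le\rho^m\}.$$

These sets cover $\{v\ne0\}$. Let $\Pi$ be the Taylor polynomial of $v$ of degree $m-1$ at the centre of $Q$. On $Q$ we have

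$$|v-\Pi|\le C\rho^m,\qquad |Dv-D\Pi|\le C\rho^{m-1}.\tag{7}$$

Consider a $q\times q$ minor of $D\Pi$, and freeze the other $p-q$ variables. By Bézout's theorem, the corresponding polynomial map of $\mathbb R^q$ takes each value at no more than $m^q$ points with nonzero Jacobian. Since $|\Pi|\le C\rho^m$ on $E_Q$, the area formula bounds the integral of the absolute value of this minor over $E_Q$ by $C\rho^{mq}\rho^{p-q}$. Expanding $\det Dv$ by means of (7) gives $\int_{E_Q}|\det Dv|\le C\rho^{mp}$. Hence

$$\int_{E_Q}|\det Dv|\,|v|^{-p+p/m}\le C|Q|.$$

Call $Q$ *active* if $E_Q\neq\emptyset$. It remains to bound the total volume of the active cubes.

If $Q$ is active, then $b=\max_Q|v|>(\rho/2)^m$. By (7) and the equivalence of norms on polynomials, $|Dv|\le Cb/\rho$ on $Q$. So there is an integer $K\ge2$, depending only on $m$ and $p$, such that $Q$ contains a dyadic cube $Q^*$ of side $2^{-K}\rho$ on which

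$$|v|\ge b/2>(\rho/4)^m.$$

No dyadic cube contained in $Q^*$ is active.

Suppose that $Q_1^*$ and $Q_2^*$ overlap, with $Q_2$ smaller than $Q_1$. Being active, $Q_2$ must strictly contain $Q_1^*$. It therefore lies fewer than $K$ generations below $Q_1$. Thus almost every point lies in at most $K$ of the cubes $Q^*$, and

$$\sum_{Q\ \rm active}|Q|=2^{Kp}\sum_{Q\ \rm active}|Q^*|\le K2^{Kp}.\qquad\square$$

All our error terms will be bounded by the densities

$$W_p(h)=e^{-c|v|^2/h^2}\sum_{q=0}^ph^{-q}|\Lambda^qDv|,\qquad 0<h\le1.$$

Polynomials in $|v|/h$ can be absorbed by decreasing $c$. In particular, $CW_p$ also bounds the analogous expression in which $Dv$ is replaced by $BDv+O(|v|)$ with $B$ bounded.

Define

$$\varepsilon(h)=h+h\int_MW_{2n-1}(h)+\int_0^h\frac{dt}t\int_M|v|\,W_{2n-1}(t).$$

Then

$$
\int_MW_p(h)\le Ch^{-p/m},\qquad\varepsilon(h)\le Ch^\kappa,\qquad\lim_{h\to0}\varepsilon(h)=0.\tag{8}
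$$

To see this, let $u_q$ be the integrand of Lemma 1 for minors of order $q$, extended by zero. Recall that $Dv=0$ almost everywhere on $\{v=0\}$. For $q\ge1$ the $q$-th term of $W_p$ is at most $Ch^{-q/m}u_q\,e^{-c|v|^2/2h^2}$, which proves the first bound. Furthermore,

$$\int_0^h|v|\,t^{-q}e^{-c|v|^2/t^2}\frac{dt}t\le C|v|^{1-q}e^{-c|v|^2/2h^2}.$$

For $1\le q\le2n-1\le m$, the contribution to $\varepsilon(h)$ is therefore at most

$$Ch^{1-q/m}\int_M u_q\,e^{-c|v|^2/4h^2}.$$

The last integral tends to zero by dominated convergence. The terms with $q=0$ contribute $O(h)$. This proves (8), including the borderline case $\kappa=0$.

## 4. Localization without nondegeneracy

Suppose that $Y=\{v=0\}$ is the zero set of a vector field, or the fixed point set of a map homotopic to the identity. Each open and closed subset $Y'\subset Y$ then has an index $\operatorname{ind}Y'$, and $\operatorname{ind}Y=\chi(M)$.

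Let $S:\{|v|<2\delta\}\to\mathbb R/\ell\mathbb Z$ be a $C^1$ function such that

$$|dS|\le C|v|,\qquad\Sigma=S(Y)\ \text{has measure zero}.\tag{9}$$

Define $\chi_S$ on $(a,a+\ell)$ as in section 2. Let $\beta$ be a fixed cutoff function of $|v|^2$, equal to $1$ for $|v|\le\delta$ and supported in $\{|v|<2\delta\}$.

**Lemma 2.** *Let $\nu_h$ be complex measures on $M$, depending smoothly on $h$, such that for $F\in C^1(M)$:*

*(i) $\ |h\,\partial_h\nu_h(F)|\le C\int_M|dF|\,W_{2n-1}(h)+Ch\|dF\|_\infty$;*

*(ii) if $F=1$ near $Y'$ and $F=0$ near $Y\setminus Y'$, then $\nu_h(F)\to\operatorname{ind}Y'$ as $h\to0$.*

*Then $\chi_S$ is integrable, and for every $C^1$ function $f$ on the circle,*

$$\Big|\nu_h\big(\beta f(S)\big)-\int f\,d\chi_S\Big|\le C\|f\|_{C^1}\,\varepsilon(h).$$

*Proof.* By (9), $|d(\beta f(S))|\le C\|f\|_{C^1}|v|$. Integrating (i) shows that the measures $\gamma_h(f)=\nu_h(\beta f(S))$ converge in the dual of $C^1$ to a distribution $\gamma$, with error at most $C\varepsilon(h)$.

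Write $\gamma_h=c_h\,dE+w_h'$, with $w_h\in L^1$ of mean zero. Test against the mean zero primitives of bounded continuous functions of mean zero. This gives

$$\|w_h-w_{h'}\|_{L^1}\le C\|\gamma_h-\gamma_{h'}\|_{(C^1)^*}.$$

Hence $\gamma$ is a constant plus the derivative of an integrable function.

By (ii) with $Y'=\emptyset$, the distribution $\gamma$ vanishes off $\Sigma$. On $(a,a+\ell)$ it is therefore the derivative of an integrable function $w$ that vanishes near $a$ and is locally constant off $\Sigma$. For $E\notin\Sigma$, choose $f=1$ near $\Sigma\cap(a,E)$ and $f=0$ near the rest of $\Sigma$. Then (ii) gives $w(E)=\gamma(f)=\chi_S(E)$. Since $\Sigma$ has measure zero, $w=\chi_S$ almost everywhere. $\square$

## 5. The Mathai–Quillen formalism without an invariant metric

Let $\xi=\operatorname{grad}H$, and let $\iota_\xi$ denote contraction with $\xi$ in $\Lambda TM$. Following the Berezin calculus of [3,5], put

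$$A_s=\tfrac12s^2|\xi|^2+is\nabla\xi+\hat R+\hat\mu,\qquad\mathcal D=\nabla+i_X-is\,\iota_\xi .$$

The operator $\mathcal D$ is an odd derivation, and $\mathsf B\mathcal D=(d+i_X)\mathsf B$. We first compute with smooth $H$. The relations

$$\iota_\xi\hat a=a\xi,\qquad \iota_\xi\nabla\xi=-\tfrac12d|\xi|^2,\qquad \nabla\hat R=0$$

give

$$\mathcal DA_s=\hat\Xi+is(\nabla_X\xi-\mu\xi),\qquad\Xi=i_XR+\nabla\mu .$$

Both terms are controlled by $\sigma$. Since $\mathcal L_XdH=0$, we have $[X,\xi]=-2\sigma\xi$, and so $\nabla_X\xi-\mu\xi=-\sigma\xi$. The tensor $\Xi$ is the skew part of the Lie derivative of the connection. The variation formula for the Levi-Civita connection thus gives

$$\langle\Xi(e_a)e_b,e_c\rangle=\nabla_b\sigma_{ac}-\nabla_c\sigma_{ab}.$$

Since $\partial_sA_s=i\mathcal D\xi$, we obtain

$$
\partial_s\mathsf Be^{-A_s}=-i(d+i_X)\,\mathsf B(\xi e^{-A_s})+i\,\mathsf B\big(\xi\,(\hat\Xi-is\,\sigma\xi)\,e^{-A_s}\big).\tag{10}
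$$

Set

$$I_s=(2\pi)^{-n}\int_Mf(H+\omega)\,\mathsf Be^{-A_s}.$$

This is even in $s$, and $I_0=G(g,H;f)$. Because $(d+i_X)(H+\omega)=0$, Stokes' theorem yields

$$
I_s'=i(2\pi)^{-n}\int_Mf(H+\omega)\,\mathsf B\big(\xi\,(\hat\Xi-is\,\sigma\xi)\,e^{-A_s}\big).\tag{11}
$$

By approximation, (11) holds for $H\in C^3$.

We also need the ordinary Mathai–Quillen form. Put $A^0_s=A_s-\hat\mu$, $h=1/s$ and

$$\nu_h(F)=(2\pi)^{-n}\int_M F\,\mathsf Be^{-A_s^0}.$$

Repeating the computation without $i_X$ and $\mu$ gives (10) without its last term. Hence

$$s\,\partial_s\nu_{1/s}(F)=i(2\pi)^{-n}\int_MdF\wedge\mathsf B\big(s\xi\,e^{-A_s^0}\big),$$

and this extends to $H\in C^2$.

Embed $TM$ in a trivial bundle and take $v=\xi$. At most $2n-1$ factors $s\nabla\xi$ occur in the last integrand, and the coefficients of $(\nabla\xi)^q$ are multiples of the $q\times q$ minors of $\nabla\xi$. This proves condition (i) of Lemma 2.

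For (ii), deform $\xi$ to a vector field with nondegenerate zeros, without creating zeros on $\operatorname{supp}dF$. The Thom form is closed, so by Stokes' theorem the change in $\nu_h(F)$ is exponentially small. Each nondegenerate zero contributes its sign by Gaussian integration.

## 6. Equivariant Morse theory in phase space

We now prove Theorem 1. Apply Lemma 2 to $S=H$ modulo a number $\ell>\max H-\min H$, with $\delta$ so large that $\beta=1$. Condition (9) holds by the Morse–Sard theorem. The Poincaré–Hopf theorem for manifolds with boundary gives $\chi_S=\chi_H$. Therefore $\chi_H$ is integrable and

$$|\nu_h(f(H))-P(H;f)|\le C\varepsilon(h).$$

The form $\mathsf Be^{-A_s^0}$ has pure degree $2n$. So $I_s-\nu_{1/s}(f(H))$ consists of the terms that contain $\hat\mu$. Write $X=J\xi$, where $J$ is a smooth invertible skew endomorphism. The symmetry of the Hessian gives

$$\hat\mu=\tfrac12\sum_je_j\wedge\nabla_{e_j}X=\tfrac12\sum_j\nabla_{e_j}\xi\wedge Je_j+O(|\xi|).$$

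Consequently

$$|(\nabla\xi)^q\hat\mu|\le C|\Lambda^{q+1}\nabla\xi|+C|\xi|\,|\Lambda^q\nabla\xi|.$$

Thus $\hat\mu$ raises the order of the minor without costing a power of $s$. Only $q\le2n-2$ occurs, so these terms are bounded by $Cs^{-1}W_{2n-1}(1/s)$. We conclude that

$$|I_s-P(H;f)|\le C\varepsilon(1/s),\qquad s\ge1.\tag{12}$$

For $0\le s\le1$ the same difference is bounded.

*Proof of (a).* The metric $g_\lambda$ is induced on the graph of $\lambda H$ in $M\times\mathbb R$. Its volume form is $w$ times that of $g$, where $w^2=1+\lambda^2|\xi|^2$.

Regard the curvature and $\mu$ as covariant tensors. The Gauss equation adds $\lambda^2(\nabla\xi)^2/2w^2$ to $\hat R$. The two-form $\mu=\frac12d\big(g(X,\cdot)\big)$ is unchanged, because $dH(X)=0$. Hence

$$e_X(g_\lambda)=(2\pi)^{-n}w^{-1}\,\mathsf B\exp\Big(-\hat R-\hat\mu-\frac{\lambda^2(\nabla\xi)^2}{2w^2}\Big).$$

Completing the square in $t$ now shows that

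$$G(g_\lambda,H;f)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-t^2/2}\,I_{\lambda t}\,dt.\tag{13}$$

Part (a) follows from (8), (12) and dominated convergence. The rate is preserved because $\kappa<1$, so that $|t|^{-\kappa}$ is locally integrable.

*Proof of (b).* If $n=1$, then $\xi\hat\Xi=0$ for reasons of degree, and (11) gives

$$|I_s'|\le C\|\sigma\|_\infty\int_Ms|\xi|^2e^{-s^2|\xi|^2/2}.$$

Integration over $0<s<\infty$ proves the claim.

Let $n\ge2$, and define $\rho$ by $\rho^{r-2}=\|\sigma\|_\infty$. If $\rho=0$, then $I_s$ is constant. If $\rho\ge1$, the claim follows from boundedness. Suppose $0<\rho<1$. Since $\sigma$ is bounded in $C^{r-2}$, interpolation gives $\|\nabla\sigma\|_\infty\le C\rho^{r-3}$.

In (11), the product $\xi\hat\Xi$ leaves room for at most $2n-3$ factors $\nabla\xi$, and $\xi\wedge\sigma\xi$ for at most $2n-2$. By (8),

$$|sI_s'|\le C\rho^{r-3}s^{(2n-3)/m}+C\rho^{r-2}s^{(2n-2)/m},\qquad s\ge1.$$

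For $s\le1$ we have $|I_s'|\le C\rho^{r-3}$. Integrating up to $s_0=\rho^{-m}$ gives $|I_0-I_{s_0}|\le C\rho^{r-2n}$. By (12),

$$|I_{s_0}-P(H;f)|\le Cs_0^{-\kappa}=C\rho^{r-2n}.$$

This completes the proof of Theorem 1. $\square$

## 7. Supersymmetric cancellations in the heat kernel

Embed $M$ in a Euclidean space and now take $v(x)=\psi(x)-x$, which is of class $C^m$. We need a form of the cancellations of Patodi and Getzler (see [3,9]) that is uniform in the degeneracy of $\psi$.

In a chart, let $\mathcal F_l\subset\operatorname{End}\Lambda\mathbb C^{2n}$ be spanned by the products of at most $l$ of the creation and annihilation operators $dx^a\wedge$ and $i_{\partial_a}$. If $\Theta$ ranges over a bounded set of matrices and $B\in\mathcal F_{2j}$, then

$$|\operatorname{str}(\Lambda\Theta\cdot B)|\le C|B|\,|\Lambda^p(1-\Theta)|,\qquad p=\max(2n-j,0).\tag{14}$$

To prove this, put $B$ in normal order. Only monomials with equal numbers $l\le j$ of creation and annihilation operators contribute. Up to sign, each of them is an $l$-th partial derivative of $\Lambda(1+\Theta')$ at $\Theta'=0$. Now

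$$\operatorname{str}\Lambda\big(\Theta(1+\Theta')\big)=\det(1-\Theta-\Theta\Theta').$$

The $l$-th derivatives of this determinant are bounded combinations of minors of $1-\Theta$ of order $2n-l\ge p$. Laplace expansion gives (14).

**The parametrix.** In a chart in which $L$ is trivialized, the Weitzenböck formula reads

$$D_t^2=-g_t^{ab}\partial_a\partial_b+B^a\partial_a+B,\qquad B^a\in\mathcal F_2,\quad B\in\mathcal F_4 .$$

Passing from $k=0$ to general $k$ changes $B^a$ by the scalar $2ik\,g_t^{ab}\vartheta_b$, and changes $B$ by an element of $\mathcal F_2$. A superscript $0$ will refer to $k=0$. Together with $U$ we consider the solution of

$$\partial_tV=-h^2(D^0_t)^2V+h^2d_t^*\,U^0,\qquad V(0)=0.$$

Conjugation by $e^{iy\cdot\eta/h}$ turns $h^2D_t^2$ into $|\eta|_t^2+h\mathcal P_1+h^2\mathcal P_2$, where

$$\mathcal P_1=-2ig_t^{ab}\eta_a\partial_b+iB^a\eta_a,\qquad\mathcal P_2=D_t^2.$$

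It turns $h^2d_t^*$ into $h\mathcal T+h^2d_t^*$. Here $\mathcal T\in\mathcal F_1$ is linear in $\eta$, and the coefficients of $d_t^*$ lie in $\mathcal F_3$.

The formal symbols $\sum h^jq_j$ of $U$ and $\sum h^jw_j$ of $V$ start with $q_0=\exp(-\int_0^t|\eta|_s^2\,ds)$ and $w_0=0$. For $j\ge1$ they vanish at $t=0$ and satisfy

$$
\begin{aligned}
(\partial_t+|\eta|_t^2)\,q_j&=-\mathcal P_1q_{j-1}-\mathcal P_2q_{j-2},\\
(\partial_t+|\eta|_t^2)\,w_j&=-\mathcal P^0_1w_{j-1}-\mathcal P^0_2w_{j-2}+\mathcal Tq^0_{j-1}+d_t^*q^0_{j-2}.
\end{aligned}
$$

Induction gives

$$q_j\in\mathcal F_{2j},\qquad w_j\in\mathcal F_{2j-1},\qquad q_j-q_j^0\in\mathcal F_{2j-2}.\tag{15}$$

The first equation also gives $q_1-q_1^0=-k\,\vartheta\cdot\partial_\eta q_0$.

The same induction shows that $q_j$ and $w_j$ are finite sums of terms $c(t,y)\,t^l\eta^\alpha q_0$, with $c$ smooth and $|\alpha|\le2l-j$. They are therefore symbols of order $-j$, uniformly for $0\le t\le1$.

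Truncate the series at a high order. Patch the local operators with a partition of unity on the right and slightly larger cutoffs on the left. The terms containing derivatives of the cutoffs are supported off the diagonal and are $O(h^\infty)$. The resulting operators have the correct initial values. They solve the equations up to errors whose kernels are $O(h)$ in $C^{2n+1}$, uniformly in $t$. These errors are therefore $O(h)$ in trace norm.

The exact propagators of the equation for $U$ and of the system for $(U^0,V)$ are bounded on $L^2$, uniformly in $h$, by the energy estimate. In the system, the coupling term is absorbed using $\|d_t^*u\|\le\|D_t^0u\|$. Duhamel's formula now shows that the parametrices approximate $U(1)$ and $V(1)$ to $O(h)$ in trace norm.

At $t=1$ the local kernel for $U$ is a finite sum

$$K(y,x)=\sum_jh^{j-2n}K_j(y,z),\qquad z=(y-x)/h.$$

Here $K_j$ is the inverse Fourier transform of $q_j$, and it is a polynomial in $z$ times a Gaussian. The kernel for $V$ has the same form. Moreover,

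$$K_0=K_0^0,\qquad \int K_0\,dz=1,\qquad K_1-K_1^0=ik\,\big(\vartheta(y)\cdot z\big)K_0.\tag{16}$$

**The estimate.** To compute supertraces we set $y=\psi x$, multiply by $\Lambda\Theta$ with $\Theta=d\psi_x^{\,T}$, and integrate over $x$. For fixed small $\delta$, the region $|v|\ge\delta$ contributes $O(h^\infty)$. Elsewhere $|z|$ is comparable to $|v|/h$, and $1-d\psi$ has the form $B'Dv+O(|v|)$ with $B'$ bounded.

Say that a term has *level $j$* if it equals $h^{j-2n}$ times an $\mathcal F_{2j}$-valued function bounded by $Ce^{-c|z|^2}$. By (14), such a term contributes to the supertrace density at most

$$CW_{2n}(h)\ \text{ if } j=0,\qquad CW_{2n-1}(h)\ \text{ if } j\ge1.\tag{17}$$

## 8. Equivariant Morse theory in loop space

We now prove Theorem 2.

**The action.** For small $|v(x)|$, define $e^{iS(x)}$ as parallel transport along the short geodesic from $x$ to $\psi x$, for a fixed metric, followed by $\tau_x$.

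Locally $\tau=e^{ib}$, and $db=\vartheta-\psi^*\vartheta$ because the lift preserves the connection. Thus $S=b+l(x,\psi x)$, where $l(x,y)$ is the integral of $\vartheta$ along the geodesic. Since $dl=\vartheta_y-\vartheta_x+O(|x-y|)$, we get $|dS|\le C|v|$.

To see that $\Sigma$ has measure zero, use Darboux coordinates near a fixed point, with $\vartheta=\frac12\omega(x,dx)$. Put

$$\bar x=\tfrac12(x+\psi x),\qquad\zeta=\omega(x-\psi x,\cdot),\qquad S_0=b+\tfrac12\omega(x,\psi x).$$

Then $dS_0=\zeta\cdot d\bar x$, and $S_0=S$ at fixed points.

The matrices $D\bar x$ and $D\zeta$ have no common kernel. Also $D\bar x^TD\zeta$ is symmetric, because $\psi$ is symplectic. Hence $\det(D\bar x+iD\zeta)\ne0$, and so $\det(D\bar x+tD\zeta)\neq0$ at the given point for some real $t$.

In the coordinates $\bar x+t\zeta$, the function $S_0+\frac t2|\zeta|^2$ has gradient $\zeta\in C^{2n-1}$. It is therefore of class $C^{2n}$, and its critical values are the nearby actions. The Morse–Sard theorem completes the proof of (9).

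**The untwisted supertrace.** Put $\nu_h(F)=\operatorname{Str}(F\psi^*U^0(1))$. By (15) and (17),

$$|\nu_h(F)|\le C\int_M|F|\,W_{2n}(h)+Ch\|F\|_\infty.\tag{18}$$

Since $d$ commutes with every $(D_t^0)^2$, Duhamel's formula gives $h\,\partial_hU^0=-2(dV+Vd)$. The supertrace vanishes on supercommutators, so

$$h\,\partial_h\nu_h(F)=2\operatorname{Str}\big(dF\wedge\psi^*V(1)\big).$$

Both sides are integrals of smooth kernels along the graph of $\psi$. The identity therefore extends by approximation to $F$ and $\psi$ of class $C^1$.

Move $dF\wedge$ to the right of $\Lambda\Theta$, where it becomes an element of $\mathcal F_1$ of size $O(|dF|)$. By (15) and $w_0=0$, every term is $|dF|$ times a term of level at least $1$. This proves condition (i) of Lemma 2.

For (ii), join $\psi$ by a $C^1$-small isotopy to a smooth diffeomorphism with nondegenerate fixed points, keeping all fixed points off $\operatorname{supp}dF$. The two pullbacks differ by $d\mathcal K+\mathcal Kd$, where $\mathcal K$ is the usual homotopy operator. So $\nu_h(F)$ changes by $\pm\operatorname{Str}(dF\wedge\mathcal KU^0(1))$. This tends to zero, because it involves the kernel only off the diagonal.

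Near a nondegenerate fixed point, substitute $z=(\psi x-x)/h$. Only $K_0$ survives in the limit. By (16) it contributes $\operatorname{sign}\det(1-d\psi)$. In even dimension this sign is the same for an orientation preserving map and for its inverse. Thus (ii) holds with the index of $\varphi_1$.

**The twisted supertrace.** Since $e^{ikb}e^{ikl}=e^{ikS}$, we must compare $K$ with $e^{ikl}K^0$. We have

$$
\begin{aligned}
h^{2n}\big(K-e^{ikl}K^0\big)={}&\big[h(K_1-K_1^0)+(1-e^{ikl})K_0\big]\\
&+\sum_{j\ge2}h^j(K_j-K_j^0)+(1-e^{ikl})\sum_{j\ge1}h^jK_j^0 .
\end{aligned}
$$

Here $e^{ikl}=1+ikh\,\vartheta(y)\cdot z+O(h^2|z|^2)$. By (16), the bracket is a scalar bounded by $Ch^2e^{-c|z|^2}$. Together with (15), this shows that $K-e^{ikl}K^0$ is $h$ times a sum of terms of level at least $1$. Therefore

$$|Z_h-\nu_h(\beta e^{ikS})|\le Ch\int_MW_{2n-1}(h)+Ch.\tag{19}$$

Lemma 2 and (8) now prove the first two assertions of Theorem 2.

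**Time independent Hamiltonians.** Let $Y'$ be an open and closed set of fixed points. Its fixed point index equals the index of $\xi$ on the set of critical points that it contains.

This fact is known [16], and we recall the argument. Both indices are stable under $C^1$-small changes of $X$. Replace $X$ by a nearby Kupka–Smale field, rescaled slightly so that no nonconstant orbit has period $1$. Then the only fixed points are hyperbolic zeros. At such a zero, with linearization $A$, we have

$$\operatorname{sign}\det(1-e^A)=\operatorname{sign}\det(-A)=\operatorname{sign}\det A .$$

Finally, the original field $X=J\xi$ has the same index as $\xi$, since $\det J>0$.

Now compare $d\chi_S$ with the image of $d\chi_H$ under $E\mapsto-E \bmod 2\pi$. Each is supported in $\Sigma$, and each is a constant plus the derivative of an integrable function. We have just shown that they agree on functions that take only the values $0$ and $1$ near $\Sigma$. By the last paragraph of the proof of Lemma 2, they coincide. Together with Theorem 1, this proves (6). $\square$

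## 9. Optimality

We prove Theorem 3 by a bump construction of the kind familiar from the quantitative Sard theorem [14].

Take a smooth radial function supported in the unit ball, with maximum $1$ and negative radial derivative in the punctured open ball. In a Darboux cube place $N\asymp\rho^{-2n}$ disjoint copies of it, of radius $\rho$ and height $a$. Call their sum $H_{\rho,a}$. For $0<E<a$, the sublevel set is $M$ with $N$ open balls removed. Since $f(0)=1$,

$$P(H_{\rho,a};f)=\chi(M)+N\big(e^{-ika}-1\big).\tag{20}$$

**The exponents.** Let $a=\rho^r$. These Hamiltonians are bounded in $C^r$, and $|P-\chi(M)|\ge c\rho^{r-2n}$ for small $\rho$. Both $\|\mathcal L_Xg\|_\infty$ and $G(g,H;f)-\chi(M)$ are $O(\rho^{r-2})$. Since $n\ge2$, it follows that

$$|G-P|\ge c'\rho^{r-2n}\ge c''\|\mathcal L_Xg\|_\infty^{(r-2n)/(r-2)}.$$

So the exponent in Theorem 1(b) is optimal.

Next let $h=1/\lambda=\rho^{r-1}/\theta$, with $\rho\le\theta\le1$. In loop space $|Dv|\le C\rho^{r-2}$, so $W_p(h)\le C(\theta/\rho)^p$. Also $S=0$ outside the balls and $|dS|\le C\rho^{r-1}$, so $|S|\le C\rho^r$. Since $\nu_h(1)=\chi(M)$, estimates (18) and (19) give

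$$|Z_h-\chi(M)|\le C\theta^{2n-2}\rho^{r-2n}.$$

In phase space, separating the terms with and without $\hat\mu$ gives, for all $s\ge0$,

$$|I_s-\chi(M)|\le C\rho^r(1+s\rho^{r-2})^{2n}+C\rho^{r-2}(1+s\rho^{r-2})^{2n-2}.$$

By (13), $G(g_\lambda,H;f)$ then satisfies the same bound as $Z_h$.

Fix $\theta$ small and let $\rho\to0$. Both quantities differ from $P$ by at least $\frac c2\rho^{r-2n}$, which is a fixed multiple of $h^\kappa=\lambda^{-\kappa}$. So $\kappa$ is optimal in both theorems.

**The smoothness threshold.** Choose a sequence of disjoint Darboux cubes. In the $j$-th cube take $H_j=H_{\rho_j,a_j}$ with $a_j=1/N_j$. As $\rho_j\to0$, the function $H_j$ tends to zero in every Hölder norm of order less than $2n$, while its contribution to (20) tends to $-ik$.

Choose the $\rho_j$ inductively so that $\|H_j\|_{C^{2n-1/j}}\le2^{-j}$ and

$$P(H_1+\dots+H_j;f)=\chi(M)-ikj+O(1).$$

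After step $j$, use (6) to choose $h_j=1/\lambda_j<1/j$ such that $Z_{h_j}$ and $G$ at $\lambda_j$, for this partial sum, are within $1$ of $P$.

For fixed $h$ and $\lambda$, both quantities are continuous in $H\in C^2$, by the kernel formula for the supertrace and by (13). We may therefore take all later $\rho_i$ so small that these two values change by less than $1$ in total. The sum $H=\sum H_j$ belongs to $C^{2n-1,\alpha}$ for every $\alpha<1$, and both of its partition functions are unbounded. $\square$

## 10. Conclusions

The relations found by Niemi and Palo extend to all $C^{2n}$ Hamiltonians, once the Poincaré–Hopf sums are read as the integrals (3) and (5). A circle action makes the partition functions independent of the localization parameter. Without it this independence fails in general, as section 9 shows, but the localization limits still exist. They do not depend on the metric, and for time independent Hamiltonians they coincide. In dimension at least four the smoothness required is exactly that of the Morse–Sard theorem, and the error exponents cannot be improved.
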